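\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=17cm,textheight=22cm]{geometry}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\PP}{\mathbb{P}^1}
\DeclareMathOperator{\Res}{Res}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{\sc Branches of genus-zero Whitham solutions\\ in conformal-map dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The solutions of genus-zero Whitham hierarchies determined by rational conformal maps are studied globally, as algebraic functions of the times. For maps of degree $d$ with simple poles we obtain the exact number of branches, $1,5,165,15232,\dots$, in closed form, and we prove that the monodromy group is the full symmetric group. The same numbers bound the number of branches for poles of any order. The solutions corresponding to normal matrix models with real point charges are also counted.
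\end{abstract}

\section{Introduction}

Moving planar interfaces supply concrete solutions of dispersionless integrable systems. The conformal maps of simply-connected domains satisfy the dispersionless Toda hierarchy \cite{WZ}, and multiply-connected domains lead to Whitham equations in higher genus \cite{KMWZ}. Mart\'{\i}nez Alonso and Medina \cite{MM} considered the quadrature domains whose exterior is the image of $|w|>1$ under a rational map
\begin{equation}\label{map}
z(w)=rw+\sum_{l=0}^{N_0}\frac{u_{0,l}}{w^l}+\sum_{s=1}^k\sum_{l=1}^{N_s}\frac{u_{s,l}}{(w-a_s)^l}.
\end{equation}
They introduced finitely many times $\bt$, which are rational functions of the coefficients $\bu$. They proved that wherever these relations can be solved for $\bu$, with the points $\beta_s=z(1/\bar a_s)$ fixed, one gets a solution of the genus-zero Whitham hierarchy W$(2k+2)$ of \cite{Kr}. This solution is local and implicit. They carried out the elimination for one simple pole and found an equation of degree five.

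Solving for $\bu$ is a form of the inverse problem for quadrature domains. Its local theory is well understood \cite{G83,VE}, and for polynomial maps the Jacobian is known to be a resultant \cite{KT,Tk,G18}. Less is known globally. Gustafsson \cite{G83} proved uniqueness for bounded domains of order at most two, and Graven and Makarov \cite{GM} analysed unbounded domains with one node. Lazebnik and Lundberg \cite{LL} have just shown that two bounded simply-connected quadrature domains can have the same data. Ameur, Helmer and Tellander \cite{AHT} treated low orders by computer algebra, and they point out that the number of solutions of the algebraic system for point masses is unknown.

In this work we find that number, and with it the global structure of the Whitham solution. Let $d=1+N_0+\sum_sN_s$ be the degree of \eqref{map} and put
\begin{equation}\label{Nd}
\cN_d=\sum_{l=0}^{d-1}(2d-1-l)\,2^l\,l!\binom{d-1}{l}^2d^{\,2d-4-l}=1,\ 5,\ 165,\ 15232,\ \dots
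\end{equation}
We prove that for simple poles the solution is an irreducible algebraic function of the times with exactly $\cN_d$ branches. Its monodromy group is the full symmetric group, so it cannot be expressed by radicals for any $k\geq1$. For poles of arbitrary order there are at most $\cN_d$ branches, and the local solution exists precisely when the boundary has no cusp. The last fact is a variant of the local results quoted above. We do not obtain the exact number of branches for multiple poles, and we do not decide how many branches consist of univalent maps.

In normal matrix models with real point charges the times satisfy linear relations, and some branches degenerate. We show that $1,3,117,11504,\dots$ solutions remain. The second of these numbers corresponds to the cubic equation of Balogh, Bertola, Lee and McLaughlin \cite{BBLM}.

Our method is to compare the zeros of a function on a space of rational curves with its degree of homogeneity, in the spirit of Kontsevich's recursion \cite{KM}. The differential $\Omega$ used below is standard in Whitham theory \cite{Kr}, and the use of transpositions to determine a monodromy group follows Harris \cite{Ha}. We guessed the generating series from the formula of \cite{HMW} for wild character varieties, through the Yau--Zaslow principle that rational curves are counted by an Euler characteristic. The proofs use neither of these.

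\section{String equations with simple poles}

Let $M_{m,n}$ be the set of pairs of rational functions
\[
x(w)=x_0+\sum_{j=1}^n\frac{A_j}{w-q_j},\qquad y(w)=y_0+\sum_{i=1}^m\frac{B_i}{w-p_i},\qquad A_j,B_i\neq0,
\]
with $m+n$ distinct labelled poles (the \emph{punctures}), modulo M\"obius changes of $w$. For $m,n\geq1$ it is a smooth irreducible affine variety of dimension $2m+2n-1$. The \emph{data} of a pair are
\begin{equation}\label{data}
X_i=x(p_i),\qquad Y_j=y(q_j),\qquad \lambda_i=\Res_{p_i}y\,\d x,\qquad \mu_j=\Res_{q_j}x\,\d y .
\end{equation}
They lie in the linear space $T_{m,n}$ defined by $\sum\lambda_i=\sum\mu_j$, which also has dimension $2m+2n-1$. We will see in Section 4 that the string equations of \cite{MM} for simple poles amount to prescribing these data.

Let $\tau:M_{m,n}\to T_{m,n}$ be the map \eqref{data}, and let $\cN(m,n)$ be the number of points in a generic fibre. Here and below, generic means outside a proper algebraic subset. If $x$ has degree one, we can take $w=x$, and then $y=Y_1+\sum\lambda_i/(x-X_i)$. If $n=0$, then $x$ is constant, and generic data are attained only for $m=1$, by a vertical line. The case $m=0$ is symmetric. Hence
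\begin{equation}\label{init}
\cN(m,1)=1\quad(m\geq0),\qquad \cN(1,0)=1,\qquad \cN(m,0)=\cN(0,m)=0\quad(m\geq2).
\end{equation}
We call a pair \emph{regular} if $\d x$ and $\d y$ have no common zero, and we write $K$ for the set of non-regular pairs.

\begin{lemma}\label{L1}
(i) The differential of $\tau$ is invertible exactly at the regular pairs.

(ii) For any fixed $(\lambda,\mu)$ and generic $(X,Y)$, all pairs with these data are regular.

(iii) For $m,n\geq2$ the set $K$ is an irreducible hypersurface, along which the Jacobian of $\tau$ has a simple zero. If $\tau(K)$ has codimension one, then $\tau|_K$ is generically injective.
\end{lemma}

\begin{proof}
For a tangent vector $\delta$, acting at fixed $w$, put $\Omega=\delta y\,\d x-\delta x\,\d y$. This form has at most double poles at the punctures and no other poles. Its residues are the variations of those of $y\,\d x$. Computing the leading coefficients we get
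\[
\Omega=\sum_i\Big(\frac{\delta\lambda_i}{w-p_i}+\frac{B_i\,\delta X_i}{(w-p_i)^2}\Big)\d w-\sum_j\Big(\frac{\delta\mu_j}{w-q_j}+\frac{A_j\,\delta Y_j}{(w-q_j)^2}\Big)\d w .
\]
Thus $\Omega$ and the variation of the data determine each other. If $\Omega=0$, then $\delta x/\d x=\delta y/\d y$ is a vector field with poles only at common zeros of $\d x$ and $\d y$. At a regular pair it is holomorphic, so $\delta$ is an infinitesimal M\"obius change.

If there is a common zero, then $\Omega$ vanishes there for every $\delta$. Placing this zero at $w=\infty$ we obtain
\begin{equation}\label{conormal}
\sum_i(p_i\,\delta\lambda_i+B_i\,\delta X_i)=\sum_j(q_j\,\delta\mu_j+A_j\,\delta Y_j).
\end{equation}
Since $B_i\neq0$, this proves (i). It also shows that on $K$, with $(\lambda,\mu)$ fixed, the variations of $(X,Y)$ are never arbitrary. Hence (ii) follows from Sard's theorem.

With the common zero at infinity, $K$ is given by $\sum A_j=\sum B_i=0$. It is therefore an irreducible hypersurface, and its generic point has one common zero, which is simple for both $\d x$ and $\d y$.

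Now take a coordinate in which $\infty$ is neither a puncture nor a critical point. Let $G,g$ be the numerators of $x',\delta x$ over $\prod(w-q_j)^2$, and let $H,h$ be those of $y',\delta y$ over $\prod(w-p_i)^2$. Then $\deg G=2n-2$, $\deg H=2m-2$, $\deg g\leq2n$ and $\deg h\leq 2m$. A M\"obius change adds to $(g,h)$ the product of $(G,H)$ by a quadratic polynomial, so we may assume $\deg g\leq2n-3$. The map $\delta\mapsto\Omega$ becomes the Sylvester map $(g,h)\mapsto hG-gH$. Hence the Jacobian is the resultant of $G$ and $H$, up to a nonvanishing factor. Near a generic point of $K$ this is a unit times $y'(w_0)$, where $w_0$ is a simple zero of $x'$. The derivative of $y'(w_0)$ with respect to $B_1$ is not zero, so the zero of the Jacobian is simple.

Finally, if $\tau(K)$ has codimension one, then \eqref{conormal} is the equation of its tangent hyperplane at a generic point. This hyperplane determines $(p,q,A,B)$ up to a change $w\mapsto aw+b$, and then $X_1,Y_1$ determine $x_0,y_0$.
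\end{proof}

By (i), every regular pair gives a local inverse of $\tau$. Consequently no fibre contains more than $\cN(m,n)$ regular pairs.

In order to describe degenerations we regard a pair as a map to $\PP\times\PP$. Its image, with multiplicity, has an equation $F(x,y)=0$ of degree $m$ in $x$ and $n$ in $y$. We normalize the coefficient of $x^my^n$ to be $1$. The sum of the $n$ values of $y$ over a given $x$ is $\sum Y_j+\sum\lambda_i/(x-X_i)$, so that
\begin{equation}\label{F}
F=P(x)\,y^n-P(x)\Big(\sum_jY_j+\sum_i\frac{\lambda_i}{x-X_i}\Big)y^{n-1}+\mathcal O(y^{n-2}),\qquad P=\prod_i(x-X_i).
\end{equation}
A similar formula holds with $x$ and $y$ interchanged. Call the coefficient $c_{ab}$ of $x^ay^b$ \emph{outer} if $a\geq m-1$ or $b\geq n-1$, and \emph{inner} otherwise. The outer coefficients are polynomials in the data. When the $X_i$ are distinct and the $Y_j$ are distinct, they determine the data up to labelling, and locally holomorphically.

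We use the following facts about the space of unmarked genus-zero stable maps to $\PP\times\PP$ of the given bidegree \cite{FP}. It is projective, and the equation of the image depends holomorphically on the map. Near a map without automorphisms it is smooth of dimension $2m+2n-1$, and the smoothing parameters $\varepsilon$ of the nodes (local equation $uv=\varepsilon$) are part of a coordinate system. By stability, a maximal connected union of contracted components meets at least three non-contracted components.

Let $W$ be the open set of stable maps whose image misses $(\infty,\infty)$. Let $\pi:W\to\mathbb C^{2m+2n-1}$ be the map given by the outer coefficients other than $c_{mn}=1$.

\begin{lemma}\label{L2}
Suppose that the data of a sequence in $M_{m,n}$ converge to a point at which no three $X_i$ and no three $Y_j$ coincide. Then a subsequence converges in $W$.
\end{lemma}

\begin{proof}
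It suffices to show that the inner coefficients are bounded. Otherwise, along a subsequence,
\[
\rho=\max_{\rm inner}|c_{ab}|^{1/\min(m-a,\,n-b)}\to\infty .
\]
By symmetry we may assume that the maximum is attained at a fixed $(a,b)$ with $n-b\leq m-a$. Along a further subsequence, $\rho^{-n}F(x,\rho y)$ converges to
\[
F_\infty=P(x)\,y^n+\sum_{l=2}^ng_l(x)\,y^{n-l},\qquad \deg g_l\leq m-l,
\]
where the $g_l$ are not all zero. The roots $y$ of $F_\infty$ satisfy $|y|\leq2\max_l|g_l/P|^{1/l}$. Thus $y=\mathcal O(1/x)$ at infinity. Since the roots of $P$ are at most double and $l\geq2$, we also have $y=\mathcal O(1/(x-X_i))$ near $X_i$. Hence $y\,\d x$ has at most simple poles on each branch of $F_\infty=0$ on which $x$ is not constant, and on some such branch it is not identically zero.

Pass to a stable limit of the maps $(x,y/\rho)$. On one of its components $y\,\d x$ is a nonzero form on $\PP$ with at most simple poles, so it has a nonzero residue. A small circle around that pole is a limit of simple closed curves on the domains of the sequence. On these curves the integral of $\rho^{-1}y\,\d x$ is $\pm2\pi i\rho^{-1}$ times a sum of some of the $\lambda_i$ and $-\mu_j$. This tends to zero, which is a contradiction.
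\end{proof}

For a nonempty proper subset of the punctures, with index sets $I$ and $J$, put
\[
\sigma_{IJ}=\sum_{i\in I}\lambda_i-\sum_{j\in J}\mu_j .
\]
We call the hyperplanes $\sigma_{IJ}=0$ \emph{walls}. Two subsets give the same wall only if they are equal or complementary. Let $T^\circ$ be the complement in $T_{m,n}$ of the walls and of the hyperplanes $X_i=X_{i'}$ and $Y_j=Y_{j'}$.

Suppose that a map in $W$ has distinct $X_i$ and distinct $Y_j$. Its image crosses the two lines at infinity transversally, at the points $(X_i,\infty)$ and $(\infty,Y_j)$. Every non-contracted component passes through some of these points. It is therefore an element of some $M_{m',n'}$, and its punctures satisfy $\sum\lambda_i=\sum\mu_j$. Over $T^\circ$ this leaves only irreducible curves. By Lemma \ref{L2}, \emph{$\tau$ is proper, hence finite, over $T^\circ$}. The next two lemmas describe what happens outside $T^\circ$.

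\begin{lemma}\label{L3}
Fix any $(\lambda,\mu)$ and let $(X,Y)$ be generic. The maps in $W$ with these data are obtained by choosing
\begin{itemize}
\item a partition of the punctures into blocks, each satisfying $\sum\lambda_i=\sum\mu_j$;
\item for each block $a$, a pair $\varphi_a\in M_{m_a,n_a}$ with the data of that block;
\item a tree on the set of blocks and, for each edge $ab$, one of the $m_an_b+m_bn_a$ intersections of $\varphi_a$ with $\varphi_b$, at which they are glued.
\end{itemize}
The map $\pi$ is locally biholomorphic at each of them, and their number is $\cN(m,n)$. The smoothing parameter of a node is a unit times $\sigma_{IJ}$, where $(I,J)$ are the punctures on one side of the node.
\end{lemma}

\begin{proof}
By Lemma \ref{L1}, each block has finitely many solutions and all of them are regular. A translation of a solution in the $(x,y)$-plane translates its $X_i$ and $Y_j$ and preserves its residues. By Sard's theorem, for generic $(X,Y)$ the solutions of disjoint blocks meet transversally, and no three of them pass through one point. They do not meet at infinity, so the number of their intersections is $m_an_b+m_bn_a$. There can be no contracted components, and the description follows.

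By transversality, the stratum on which all smoothing parameters vanish is locally $\prod_aM_{m_a,n_a}$. By Lemma \ref{L1}, the data map it locally biholomorphically onto the intersection of the walls of the nodes. Near a node $uv=\varepsilon$, the functions $x,y$ are holomorphic in $(u,v)$, and an integral around the neck gives
\[
\pm\sigma_{IJ}=\frac1{2\pi i}\oint y\,\d x=(x_uy_v-x_vy_u)\,\varepsilon+\mathcal O(\varepsilon^2).
\]
The coefficient of $\varepsilon$ is nonzero by transversality. Hence $\pi$ is locally biholomorphic. By Lemma \ref{L2}, all solutions with nearby generic data lie close to these maps, and there is exactly one close to each.
\end{proof}

\begin{lemma}\label{L4}
Let $m,n\geq2$. Take generic data with $X_1=X_2=X_*$, replace $X_1$ by $X_*+\theta$, and let $\theta\to0$. The solutions for which $q_1$ and $q_2$ tend to different components of the limit curve correspond bijectively to the following choices:
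\begin{itemize}
\item a partition of the punctures other than $p_1,p_2$ into two blocks, with $q_1$ in the first and $q_2$ in the second;
\item for $a=1,2$, a pair $\varphi_a\in M_{m_a,n_a}$ having the data of block $a$ and one more pole of $y$, at $x=X_*$.
\end{itemize}
Here $m_1+m_2=m$, and there are $\cN(m_a,n_a)$ choices of $\varphi_a$. For each of these solutions the smoothing parameter vanishes exactly to order $\theta^2$.
\end{lemma}

\begin{proof}
Every solution has a limit in $W$ by Lemma \ref{L2}. Put $O=(X_*,\infty)$. A non-contracted component which misses $O$ would place the data on a wall, and this is excluded by genericity. The image meets the line $y=\infty$ at $O$ with multiplicity two. So there are at most two non-contracted components, and there are no contracted ones.

Suppose that $q_1$ and $q_2$ lie on different components $\varphi_1,\varphi_2$. Each of them has one simple pole of $y$ over $O$, with a residue $\sigma_a$ fixed by the residue theorem, and $\sigma_1+\sigma_2=\lambda_1+\lambda_2$. The data of $\varphi_a$ are generic in $T_{m_a,n_a}$, so $\varphi_a$ is regular and there are $\cN(m_a,n_a)$ possibilities for it. Genericity also gives $\sigma_1\neq\sigma_2$ and $\sigma_a\neq\lambda_1,\lambda_2$. The components are glued at $O$, for otherwise the pole of $\varphi_1$ over $O$ would be the limit of $p_1$ or $p_2$, and $\sigma_1$ would equal $\lambda_1$ or $\lambda_2$.

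Conversely, let $\varphi_*$ be such a glued map. By \eqref{F} it has the outer coefficients of the limiting data. We claim that $\pi$ is locally biholomorphic at $\varphi_*$.

Put $\xi=x-X_*$ and $\eta=1/y$. For maps close to $\varphi_*$, the image near $O$ is the zero set of a quadratic Weierstrass polynomial in $\xi$. Let $\xi_\pm(\eta)$ be its roots and $\Delta(\eta)=(\xi_+-\xi_-)^2$. At $\varphi_*$ the roots are $\sigma_a\eta+\mathcal O(\eta^2)$, so $\Delta=\kappa\eta^2+\cdots$ with $\kappa=(\sigma_1-\sigma_2)^2\neq0$. Therefore, near $\varphi_*$,
\begin{equation}\label{disc}
\Delta(\eta)=h(\eta)\big((\eta-\eta_0)^2-\varepsilon\big),
\end{equation}
where $h(0)$ is close to $\kappa$ and $\eta_0,\varepsilon$ are holomorphic functions on $W$.

The two branches at $O$ are transversal, so the neck is embedded. It has the form $(\eta-\eta_0)^2-\zeta^2=\varepsilon$, and thus $\varepsilon$ is the smoothing parameter. On $\varepsilon=0$ the function $\eta_0$ is the value of $1/y$ at the node, which can be moved by a M\"obius transformation of $y$. Hence $\varepsilon,\eta_0$ are part of a coordinate system.

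On the submanifold $\varepsilon=\eta_0=0$, Lemma \ref{L1} applied to $\varphi_1$ and $\varphi_2$ shows that $(\xi_++\xi_-)(0)$ and the data of the punctures other than $p_1,p_2$ are coordinates. The functions $\Delta(0)$ and $\Delta'(0)$ vanish on this submanifold. By \eqref{disc}, their differentials at $\varphi_*$ are $-\kappa\,\d\varepsilon$ and, modulo $\d\varepsilon$, $-2\kappa\,\d\eta_0$. All these functions together form a coordinate system on $W$, and by \eqref{F} they are holomorphic functions of the outer coefficients. This proves the claim, so exactly one solution tends to $\varphi_*$.

Along this solution $\xi_+=\theta+\lambda_1\eta+\cdots$ and $\xi_-=\lambda_2\eta+\cdots$. Thus $\Delta(0)=\theta^2$ and $\Delta'(0)=2\theta(\lambda_1-\lambda_2)$. From \eqref{disc} we find $\eta_0=-\theta(\lambda_1-\lambda_2)/\kappa+\mathcal O(\theta^2)$ and
\[
\varepsilon=\frac{(\lambda_1-\lambda_2)^2-\kappa}{\kappa^2}\,\theta^2+\mathcal O(\theta^3)
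=\frac{4(\lambda_1-\sigma_1)(\lambda_1-\sigma_2)}{\kappa^2}\,\theta^2+\mathcal O(\theta^3).
\]
The leading coefficient is not zero.
\end{proof}

\section{Degree and monodromy of the string equations}

\begin{theorem}\label{T1}
For $m,n\geq1$ and any data in $T^\circ$, the number of solutions of \eqref{data}, counted with multiplicity, is
\begin{equation}\label{Nmn}
\cN(m,n)=\sum_{l\geq0}(m+n-1-l)\,l!\binom{m-1}{l}\binom{n-1}{l}(m+n)^l\,m^{n-2-l}\,n^{m-2-l}.
\end{equation}
In particular $\cN(d,d)=\cN_d$.
\end{theorem}

\begin{proof}
The number does not depend on the data, because $\tau$ is finite over $T^\circ$ and both spaces are smooth. Let $n\geq2$ and consider
\[
f=\frac{A_1A_2}{(q_1-q_2)^2}.
\]
This expression is M\"obius invariant, so it is a regular function without zeros on $M_{m,n}$. Let $\Phi$ be the product of the values of $f$ over a fibre of $\tau$. It is a rational function on $T_{m,n}$ with no zeros or poles in $T^\circ$. Hence
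\[
\Phi=\Phi_0(Y)\prod_{\rm walls}\sigma_{IJ}^{\,e_{IJ}}\prod_{i<i'}(X_i-X_{i'})^{e_{ii'}}
\]
for certain integers $e$. The scaling $x\mapsto cx$ multiplies $(X,\lambda,\mu)$ by $c$, fixes $Y$, and multiplies $f$ by $c^2$. Therefore
\begin{equation}\label{hom}
2\,\cN(m,n)=\sum_{\rm walls}e_{IJ}+\sum_{i<i'}e_{ii'} .
\end{equation}

In the degenerations of Lemmas \ref{L3} and \ref{L4}, the points $q_1,q_2$ tend to distinct smooth points at which $x$ has simple poles. If these lie on the same component, $f$ has a finite nonzero limit. Suppose that they lie on different components, with coordinates related by $ww'=\varepsilon$. Let $q_2',A_2'$ be the position and the coefficient of the second pole in the coordinate $w'$. Then
\[
f=-\varepsilon\,\frac{A_1A_2'}{(q_1q_2'-\varepsilon)^2},
\]
which is a unit times $\varepsilon$.

By Lemma \ref{L3}, $e_{IJ}=0$ unless the wall separates $q_1$ from $q_2$. In that case
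\[
e_{IJ}=(m_1n_2+m_2n_1)\,\cN(m_1,n_1)\,\cN(m_2,n_2),
\]
where $(m_a,n_a)$ is the size of the block containing $q_a$. There are $\binom m{m_1}\binom{n-2}{n_1-1}$ walls of this size. By Lemma \ref{L4},
\[
e_{ii'}=2\sum\binom{m-2}{m_1-1}\binom{n-2}{n_1-1}\cN(m_1,n_1)\,\cN(m_2,n_2).
\]
Since $m(m-1)\binom{m-2}{m_1-1}=m_1m_2\binom m{m_1}$, equation \eqref{hom} becomes
\begin{equation}\label{rec}
2\,\cN(m,n)=\sum\binom m{m_1}\binom{n-2}{n_1-1}(m_1n_2+m_2n_1+m_1m_2)\,\cN(m_1,n_1)\,\cN(m_2,n_2).
\end{equation}
The sum runs over $m_1+m_2=m$ and $n_1+n_2=n$, with $m_a\geq0$ and $n_a\geq1$.

To solve this recursion put
\[
\mathcal H=\sum_{m\geq0,\ n\geq1}\cN(m,n)\frac{u^mv^n}{m!\,(n-1)!},\qquad D_u=u\partial_u,\quad D_v=v\partial_v .
\]
Then \eqref{init} and \eqref{rec} read
\begin{equation}\label{pde}
2(D_v\mathcal H-\mathcal H)=2\,D_u\mathcal H\,D_v\mathcal H+(D_u\mathcal H)^2,\qquad \mathcal H=ve^u+\mathcal O(v^2),
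\end{equation}
and these conditions determine $\mathcal H$. Define power series $U,V$ by
\[
U=u\,e^{V+UV},\qquad V=v\,e^{U+UV}.
\]
Logarithmic differentiation gives
\[
UV\,\d\log u+V\,\d\log v=\d\big(V-UV^2-\tfrac12U^2V^2\big).
\]
Thus $V-UV^2-\frac12U^2V^2$ has derivatives $UV$ and $V$ under $D_u$ and $D_v$, and it satisfies \eqref{pde}. It follows that $D_u\mathcal H=UV$.

The coefficient of $u^mv^n$ in $D_u(UV)$ is the residue of $u^{-m}v^{-n}\,\d(UV)\wedge\d\log v$. This residue can be computed in the variables $U,V$ (Lagrange--Good inversion \cite{Go}). Since
\[
\d(UV)\wedge\d\log v=UV(1+U)\,\d\log U\wedge\d\log V,
\]
we get
\[
\frac{m\,\cN(m,n)}{(m-1)!\,(n-1)!}=[U^{m-1}V^{n-1}]\;(1+U)\,e^{nU+mV+(m+n)UV}.
\]
Expanding $e^{(m+n)UV}$ in powers of $UV$ yields \eqref{Nmn}.
\end{proof}

\begin{theorem}\label{T2}
Let $m=n=d\geq2$ and fix generic $(X,Y)$. As the residues $(\lambda,\mu)$ vary, the monodromy group of the solutions of \eqref{data} is the symmetric group on $\cN_d$ letters.
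\end{theorem}

\begin{proof}
For given punctures, the equations $x(p_i)=X_i$ are $d$ independent linear conditions on the $d+1$ coefficients of $x$, by polynomial interpolation. The same holds for $y$. The pairs with the given $(X,Y)$ thus form an open subset of an affine bundle over the configuration space of the punctures, modulo M\"obius changes. This set is irreducible, so the monodromy group is transitive.

The residues range over a linear space. The group is therefore generated by small loops around the hypersurfaces over which $\tau$ is not an unramified covering. Since $(X,Y)$ is generic, these loops are transversal loops at generic points of the walls or of $\tau(K)$.

A loop around a wall acts trivially, by Lemma \ref{L3}. Over a generic point of $\tau(K)$ lying in $T^\circ$, the map $\tau$ is finite. By Lemma \ref{L1}(iii) the fibre contains just one non-regular pair, and the Jacobian has a simple zero there. The local degree at this pair is two, so the loop acts as a transposition. A transitive group generated by transpositions is the full symmetric group.
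\end{proof}

\section{Global dynamics of quadrature domains}

We now return to the maps \eqref{map}, with poles of arbitrary order. Their reflections $\tilde z(w)=\overline{z(1/\bar w)}$ have the form
\[
\tilde z(w)=\frac rw+\sum_{l=0}^{N_0}\tilde u_{0,l}\,w^l+\sum_{s=1}^k\sum_{l=1}^{N_s}\frac{\tilde u_{s,l}}{(w-b_s)^l},\qquad b_s=1/\bar a_s .
\]
From now on $\bu$ denotes the coefficients of both $z$ and $\tilde z$, treated as independent complex variables. We identify two values of $\bu$ related by $w\mapsto-w$. We require that the punctures $\infty,b_s,a_s,0$ be distinct, that the poles have exactly the indicated orders, and that $z'(b_s)\neq0$ and $\tilde z'(a_s)\neq0$. The last conditions are automatic for conformal maps.

Put $\beta_s=z(b_s)$ and $\tilde\beta_s=\tilde z(a_s)$. The times of \cite{MM} are the coefficients in
\begin{align*}
\tilde z&=\sum_{l=1}^{N_0+1}l\,t_{0,l}\,z^{l-1}+\frac{t_{0,0}}z+\mathcal O(z^{-2}),& w&\to\infty,\\
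\tilde z&=-\frac{t_{s,0}}{z-\beta_s}-\sum_{l=1}^{N_s-1}\frac{l\,t_{s,l}}{(z-\beta_s)^{l+1}}+\mathcal O(1),& w&\to b_s .
\end{align*}
The times $t_{2k+1,l}$ at $w=0$ and $t_{s+k,l}$ at $w=a_s$ are given by the same expansions, with $(\tilde z,z,\beta_s)$ replaced by $(-z,\tilde z,\tilde\beta_s)$. They satisfy $\sum_\alpha t_{\alpha,0}=0$. Both $\bu$ and the \emph{data} $(\bt,\beta,\tilde\beta)$ range over spaces of dimension $2(N_0+\sum N_s+k)+3$.

The result of \cite{MM} is the following. If $\bu$ is a local solution of these relations, differentiable in $\bt$ with $\beta,\tilde\beta$ fixed, then $z$, $(z-\beta_s)^{-1}$, $(\tilde z-\tilde\beta_s)^{-1}$ and $\tilde z$, as functions of $p=rw+u_{0,0}$, satisfy the equations of W$(2k+2)$ for the times $\bt$. As before, we call $\bu$ regular if $\d z$ and $\d\tilde z$ have no common zero.

\begin{theorem}\label{T3}
Let $d=1+N_0+\sum_sN_s$.

(i) The data are local coordinates exactly at the regular $\bu$. A conformal map is regular if and only if its boundary curve has no cusp. Such a map lies on a unique local analytic Whitham solution of the above form, whereas at a cusp $\bu$ cannot depend differentiably on $\bt$.

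(ii) At most $\cN_d$ regular values of $\bu$ have the same data. Thus the Whitham solution is algebraic, with at most $\cN_d$ branches.

(iii) If $N_0=0$ and $N_1=\dots=N_k=1$, it has exactly $\cN_{k+1}$ branches and its monodromy group is the full symmetric group. This group is already obtained by varying the times $t_{\alpha,0}$ alone, the other data being generic.
\end{theorem}

\begin{proof}
Fix $\bu$. At the punctures $c=\infty,\,b_s,\,0,\,a_s$ introduce the local coordinates
\[
\xi_c=1/x,\qquad x-\beta_s,\qquad 1/y,\qquad y-\tilde\beta_s,
\]
respectively, where $\beta_s,\tilde\beta_s$ are frozen at their values at $\bu$. Let $L_c$ be twice the sum of the orders of the poles of $z$ and $\tilde z$ at $c$, so that $\sum L_c=4d$. For any pair $(x,y)$ of rational functions of degree $d$ close to $(z,\tilde z)$, define moments by integrating over small circles around the punctures:
\[
\nu_{c,j}=\oint\xi_c^j\,y\,\d x\quad(c=\infty,b_s),\qquad \nu_{c,j}=-\oint\xi_c^j\,x\,\d y\quad(c=0,a_s),\qquad 0\leq j<L_c .
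\]
They satisfy $\sum_c\nu_{c,0}=0$. Integration by parts gives $\delta\nu_{c,j}=\oint\xi_c^j\,\Omega$, where $\Omega=\delta y\,\d x-\delta x\,\d y$. At $(z,\tilde z)$ the form $\Omega$ has a pole of order at most $L_c$ at $c$, so it is determined by the $\delta\nu_{c,j}$.

If $\bu$ is regular and $\delta\nu=0$, then $\Omega=0$, and $\delta$ is a M\"obius change as in Lemma \ref{L1}. Hence, \emph{near a regular $\bu$, the moments are coordinates on the $(4d-1)$-dimensional space of pairs of degree $d$ modulo M\"obius changes}.

(i) On the family $(z,\tilde z)$ the moments are functions of the data. At a regular point, a variation of $\bu$ which preserves the data is therefore a M\"obius change fixing $0$ and $\infty$. A nonzero multiple of $w\partial_w$ changes the coefficient $r$ in opposite directions in $z$ and $\tilde z$, so the variation is zero. Thus the data are local coordinates.

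At a non-regular point, every $\Omega$ vanishes at the common zero of $\d z$ and $\d\tilde z$. A variation of $t_{0,0}=-t_{2k+1,0}$ alone would make $\Omega$ a nonzero multiple of $\d w/w$, which has no zeros. So no such variation exists.

For a conformal map, $z'\neq0$ outside the unit circle and $\tilde z'\neq0$ inside it. On the circle $\tilde z'=-\overline{z'}/w^2$. Hence regularity means that $z'\neq0$ on the circle. The local inverse commutes with the reflection, so it preserves the relation $\tilde z(w)=\overline{z(1/\bar w)}$.

(ii) Let $\bu^{(1)},\dots,\bu^{(L)}$ be distinct regular points with the same data. They have the same moments. Deform the first one slightly to a generic pair of degree $d$. It lies in $M_{d,d}$ and has distinct $X_i$, distinct $Y_j$ and nonzero residues. Each of the others can be deformed to a regular pair with the same new moments.

Near $c=\infty$ or $c=b_s$, compare the forms $y\,\d x$ of two of these pairs in a common disc of the variable $\xi_c$. Their difference has at most $L_c$ poles, counted with multiplicity, and its first $L_c$ moments vanish. Its principal part is then a rational function with at most $L_c$ poles which is $\mathcal O(\xi_c^{-L_c-1})$ at infinity, so it is zero. The same argument applies to $x\,\d y$ near $0$ and $a_s$. Consequently all the deformed pairs lie in $M_{d,d}$ and, when labelled accordingly, have the same data \eqref{data}.

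They are distinct if the deformation is small. Indeed, a M\"obius map identifying two of them is determined by the germs of $x$ at the simple pole near $w=\infty$. As the deformation shrinks it would converge to a M\"obius map identifying two of the $\bu^{(l)}$ and their punctures, which can only be $w\mapsto\pm w$. We have found $L$ regular points in one fibre of $\tau$, so $L\leq\cN_d$ by Theorem \ref{T1}.

(iii) Take $(x,y)=(z,\tilde z)$, with $p_0=0$, $p_s=b_s$, $q_0=\infty$ and $q_s=a_s$. Then
\begin{equation}\label{dict}
\begin{aligned}
(X_0,\lambda_0)&=(-t_{2k+1,1},\,-t_{2k+1,0}),&\qquad (X_s,\lambda_s)&=(\beta_s,\,-t_{s,0}),\\
(Y_0,\mu_0)&=(t_{0,1},\,t_{0,0}),& (Y_s,\mu_s)&=(\tilde\beta_s,\,t_{s+k,0}).
\end{aligned}
\end{equation}
Conversely, take a point of $M_{k+1,k+1}$ with nonzero residues. Move $p_0,q_0$ to $0,\infty$ and rescale $w$ so that the coefficients of $w$ in $x$ and of $1/w$ in $y$ agree. This determines $\bu$ up to $w\mapsto-w$. Theorems \ref{T1} and \ref{T2} now apply.
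\end{proof}

In case (iii), all $\cN_{k+1}$ branches are analytic continuations of the one which describes a given smooth domain. The stabilizer of a point is a maximal subgroup of the symmetric group. Hence every rational function of $\bu$, even under $w\mapsto-w$, is either a rational function of the data or has degree exactly $\cN_{k+1}$ over them. For $k\geq1$ we have $\cN_{k+1}\geq5$, and in the second case the function cannot be written in radicals.

\section{Exact solutions}

The first values of $\cN(m,n)$ are
\[
\begin{array}{c|rrrr}
 &m=1&m=2&m=3&m=4\\ \hline
n=1&1&1&1&1\\
n=2&1&5&18&56\\
n=3&1&18&165&1140\\
n=4&1&56&1140&15232
\end{array}
\]
The recursion \eqref{rec} treats $m$ and $n$ differently, so the symmetry of \eqref{Nmn}, which the geometry requires, is a check on the multiplicities in Lemmas \ref{L3} and \ref{L4}.

\vspace{0.3cm}
\noindent\emph{Examples}
\vspace{0.3cm}

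For the map $z=rw+u_0+v/(w-a)$, formula \eqref{rec} reads $2\cN_2=2+6+2$. The outer terms come from the walls $\mu_j=0$. The middle term consists of $4$ from the other two walls which separate $q_1$ and $q_2$, and $2$ from the collision of the $X_i$. This accounts for the quintic equation for $|a|^2$ obtained in \cite{MM}. By Theorem \ref{T3}, the solution of W$(4)$ has Galois group $S_5$ and admits no formula in radicals. With two and three simple poles, the solutions of W$(6)$ and W$(8)$ have $165$ and $15232$ branches.

The same equations govern bounded simply-connected domains $D$ which satisfy
\begin{equation}\label{qi}
\frac1\pi\int_Dh\,\d^2z=\sum_{s=1}^dc_s\,h(z_s),\qquad c_s\neq0,
\end{equation}
for all integrable analytic functions $h$. Let $x$ be a conformal map of the unit disk onto $D$ and $y(w)=\overline{x(1/\bar w)}$. Then $(x,y)$ is a point of $M_{d,d}$ with data $X_s=z_s$, $Y_s=\bar z_s$, $\lambda_s=c_s$ and $\mu_s=\bar c_s$ (see \cite{AHT}). The pair determines $D$, because it determines the reflection which exchanges $x$ with $\bar y$ and $p_s$ with $q_s$. Thus the complexification of the system studied in \cite{AHT} has exactly $\cN_d$ solutions for generic data. At most $\cN_d$ such domains without cusps satisfy a given identity \eqref{qi}.

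\section{Normal matrix models with real point charges}

It is shown in \cite{MM} that, for a simply-connected support of eigenvalues, the Whitham times are the coupling constants of the normal matrix model. For simple poles the weight of an eigenvalue contains the factors
\[
\exp\Big(-\frac2\hbar\,\mathrm{Re}\big(t_{s,0}\log(z-\beta_s)\big)\Big),
\]
which are single-valued when the $t_{s,0}$ are real. Since $t_{s+k,0}=-\bar t_{s,0}$ and $t_{2k+1,0}=-\bar t_{0,0}$, the relations \eqref{dict} then give $\lambda_s=\mu_s$ for $s=0,\dots,k$. The same equalities hold for real weights in \eqref{qi}. Such data lie on many walls at once, and the number of solutions drops.

\begin{theorem}\label{T4}
Define $\cR_1,\cR_2,\dots$ recursively by
\begin{equation}\label{Rd}
\cN_d=\sum 2^{\,b-1}\,d^{\,b-2}\prod_{a=1}^bd_a\,\cR_{d_a},
\end{equation}
where the sum runs over the partitions of a set of $d$ elements into any number $b$ of blocks, of sizes $d_1,\dots,d_b$. If the $2^d$ subset sums of $c_1,\dots,c_d$ are distinct and $(X,Y)$ is generic, then exactly $\cR_d$ pairs in $M_{d,d}$ have the data $(X,Y)$ and $\lambda=\mu=c$. For arbitrary data with $\lambda=\mu$ there are at most $\cR_d$ regular pairs.
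\end{theorem}

\begin{proof}
By hypothesis $\sigma_{IJ}=0$ only for $I=J$. The partitions in Lemma \ref{L3} are therefore the partitions of $\{1,\dots,d\}$, and two blocks have $2d_ad_{a'}$ intersections. The weighted form of Cayley's formula gives
\[
\sum_{\rm trees}\ \prod_{{\rm edges}\ aa'}2d_ad_{a'}=2^{\,b-1}\,d^{\,b-2}\prod_ad_a .
\]
By induction on $d$, a proper block has $\cR_{d_a}$ solutions. The total number of maps in Lemma \ref{L3} is $\cN_d$, so by \eqref{Rd} the term $b=1$, which counts the irreducible solutions, equals $\cR_d$. The last assertion follows because regular pairs persist when the data are perturbed within $\lambda=\mu$.
\end{proof}

From \eqref{Rd} we obtain
\[
\cR_1=1,\qquad \cR_2=3,\qquad \cR_3=117,\qquad \cR_4=11504 .
\]
The conformal map of a smooth simply-connected support of eigenvalues with $k$ real point charges is thus one of at most $\cR_{k+1}$ regular solutions of the string equations.

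For $k=1$ the drop from five solutions to three can be seen directly. Put $A=|a|^2$, $B=|\bar\beta-t_{0,1}|^2$ and $S=t_{0,0}+t_{1,0}$. When $t_{0,0}$ is real, the quintic polynomial of \cite{MM} factorizes as
\[
(A-1)^2\Big(2B^2A^3+(2S-4t_{0,0}-B)\,B\,A^2+S^2\Big).
\]
The double root corresponds to the two reducible curves of Lemma \ref{L3}, and the second factor is, up to notation, the cubic of \cite{BBLM}.

\end{document}
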